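\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\title{Optimal Shifts in the Power Method for Tensor Eigenpairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shifted symmetric higher-order power method (SS-HOPM) of Kolda and Mayo
computes real eigenpairs of a symmetric tensor $\A$ of order $m\ge3$. Its
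convergence theory rests on convexity, which is guaranteed when the shift
exceeds $m-1$ times the spectral norm of $\A$. We show that convexity is not
needed and determine the smallest factor that can replace $m-1$. It is
$5\sqrt{15}/18$, $5/4$, and $1.5437\ldots$ for $m=3,4,5$, and it is $(m-2)/2$
for $m\ge6$. In terms of the Frobenius norm, the smallest factor is
$\frac12\sqrt{3-2/m}$, which is less than $1$ for every order. At and above
these thresholds the method is monotone and the whole sequence of iterates
converges, with no assumption on the eigenvectors. Below them the method can
cycle.
\end{abstract}

\section{Introduction}

Eigenpairs of symmetric tensors arise in rank-1 approximation, signal
processing, and imaging, and they are commonly computed by a shifted power
iteration. A large shift makes this iteration slow, while a small one may
prevent it from converging. In this paper we determine how small the shift may
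be. We use the eigenpairs introduced by Qi \cite{Qi} and Lim \cite{Lim}.

\begin{definition}
Let $\A$ be a real symmetric tensor of order $m$ and dimension $n$, and let
$(\A\x^{m-1})_i=\sum_{i_2,\dots,i_m}a_{ii_2\cdots i_m}x_{i_2}\cdots x_{i_m}$.
A pair $(\lambda,\x)\in\R\times\R^n$ is an \emph{eigenpair} of $\A$ if
$\A\x^{m-1}=\lambda\x$ and $\|\x\|=1$.
\end{definition}

The eigenvectors are the critical points of the form $f(\x)=\A\x^m$ on the unit
sphere $\Sigma$. Given $\x_0\in\Sigma$ and a shift $\alpha$, the shifted
symmetric higher-order power method (SS-HOPM) is
\begin{equation}\label{eq:iter}
\x_{k+1}=\phi(\x_k),\qquad \lambda_k=f(\x_k),\qquad
\phi(\x)=\frac{\A\x^{m-1}+\alpha\x}{\|\A\x^{m-1}+\alpha\x\|}.
\end{equation}

Kofidis and Regalia \cite{KR} showed that the unshifted method (S-HOPM) is
monotone when $f$ is convex, and that it can fail otherwise. Kolda and Mayo
\cite[Theorem 4.4]{KM} analyzed \eqref{eq:iter} for
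\[
\alpha>\beta(\A)\equiv(m-1)\max_{\x\in\Sigma}\rho(\A\x^{m-2})=(m-1)\|\A\|,
\]
where $\rho$ is the spectral radius and $\|\A\|$ is the spectral norm. Such a
shift makes $\hat f(\x)=f(\x)+\alpha\|\x\|^m$ strictly convex. They proved that
$\lambda_k$ increases to an eigenvalue, and that $\x_k$ converges if $\A$ has
finitely many eigenvectors. They conjectured that the last assumption is
unnecessary. Kileel and Pereira \cite{KP} removed it by means of the
{\L}ojasiewicz inequality, still assuming convexity, and showed that almost
every starting point leads to a second-order critical point. Uschmajew
\cite{Us} had used the same inequality for the nonsymmetric power method. The
slowness caused by large shifts has been addressed by adaptive shifts that
enforce local convexity \cite{KM2} and by extrapolation \cite{PS}. O'Hara
\cite{OH} obtained smaller shifts for tensors close to rank one, and used the
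fact that local stability requires less than convexity.

We find the optimal form of the theorem of Kolda and Mayo. Let
\begin{equation}\label{eq:constants}
c_3=\frac{5\sqrt{15}}{18},\quad c_4=\frac54,\quad c_5=1.5437\ldots,\quad
c_m=\frac{m-2}{2}\ \ (m\ge6),\qquad d_m=\frac12\sqrt{3-\frac2m};
\end{equation}
a single formula for $c_m$ is given in \eqref{eq:cm}. We prove that SS-HOPM is
monotone and that its iterates converge to an eigenvector whenever
\[
\alpha\ge c_m\|\A\|\qquad\text{or}\qquad\alpha\ge d_m\|\A\|_F ,
\]
where in the second case we assume that $\x_0$ is not already an eigenvector
(Theorem~\ref{thm:main}). Neither constant can be lowered, for any $m\ge3$ or
any $n\ge2$ (Theorem~\ref{thm:sharp}). The second bound can be read off from
the entries of $\A$, and it replaces the computable shift
$(m-1)\sum|a_{i_1\cdots i_m}|$ of \cite{KM}. We also give a criterion for an
individual tensor. It admits every shift that makes $\hat f$ strictly convex,
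and also every $\alpha>c_m\|\A\|$.

The thresholds themselves are included in our result. There the Jacobian of
$\phi$ can have the eigenvalue $-1$, the path of the iterates can have infinite
length, and the standard {\L}ojasiewicz argument \cite{AMA} does not apply. We
show instead that the midpoints of consecutive iterates form a path of finite
length. For gradient descent at the analogous critical step size, local
convergence has been proved near a smooth manifold of minimizers
\cite{Gan,MV}; our argument needs no assumption on the critical set.

\section{Preliminaries}

Throughout, $m\ge3$ and $n\ge2$. We assume that $f$ is not constant on
$\Sigma$, since otherwise every unit vector is an eigenvector. A \emph{frame}
is an orthonormal pair $(\x,\vv)$ in $\R^n$. The letter $c$ without a subscript
denotes a positive constant that may change from line to line.

\subsection{Tensors}

We identify a symmetric tensor with its form $f$, and write $\A\x^{m-j}\vv^j$
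for its contraction with $m-j$ copies of $\x$ and $j$ copies of $\vv$. The
maximum $\lmax$ and the minimum $\lmin$ of $f$ on $\Sigma$ are the extreme
eigenvalues of $\A$. The two norms that we use are
\[
\|\A\|=\max_{\x\in\Sigma}|f(\x)|\qquad\text{and}\qquad
\|\A\|_F=\Big(\sum a_{i_1\cdots i_m}^2\Big)^{1/2}.
\]
By a theorem of Banach \cite{Ba}, the contraction of $\A$ with any $m$ unit
vectors is at most $\|\A\|$ in magnitude. This gives
$\beta(\A)=(m-1)\|\A\|$, as well as
\begin{equation}\label{eq:banach}
\|\A\x^{m-1}\|\le\|\A\|\qquad\text{for }\x\in\Sigma.
\end{equation}

\subsection{Chebyshev and hyperbolic polynomials}

Let $T$ be the Chebyshev polynomial of degree $m$, so that
$T(\cos s)=\cos ms$. It satisfies
\begin{equation}\label{eq:cheb}
(1-u^2)(T')^2=m^2(1-T^2),\qquad (1-u^2)T''=uT'-m^2T.
\end{equation}
On $[\cos(\pi/m),1]$ it is convex and increases from $-1$ to $1$. Define
\begin{equation}\label{eq:cm}
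\psi(u)=\frac{uT'(u)}{2m}-T(u),\qquad c_m=\max_{\cos(\pi/m)\le u\le1}\psi(u).
\end{equation}

\begin{lemma}\label{lem:cm}
The maximum in \eqref{eq:cm} is attained at a point $\kappa>\cos(\pi/m)$. We
have $c_m>1$ and $c_m\ge(m-2)/2$, and $c_m$ has the values listed in
\eqref{eq:constants}.
\end{lemma}

\begin{proof}
The zeros $u_j=\cos(j\pi/m)$, $1\le j<m$, of $T'$ are symmetric about $0$.
Hence, for $u>u_1$,
\[
\frac{2m\psi'}{T'}=\frac{uT''}{T'}-(2m-1)
=\sum_{j=1}^{m-1}\frac{u^2}{u^2-u_j^2}-(2m-1).
\]
On $(u_1,1]$ this decreases from $+\infty$ to $(m^2-6m+2)/3$. Since
$\psi(u_1)=1$ and $\psi(1)=(m-2)/2$, the inequalities follow, and $\kappa=1$
for $m\ge6$. For $m=3,4,5$, the polynomial $\psi$ is
\[
-2u^3+\tfrac52u,\qquad -4u^4+6u^2-1,\qquad -8u^5+14u^3-\tfrac92u,
\]
and $\kappa^2$ is $5/12$, $3/4$, and $(21+3\sqrt{29})/40$, respectively.
\end{proof}

\begin{theorem}[G{\aa}rding \cite{Ga}]\label{thm:garding}
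Let $P(u,\x)$ be a real homogeneous polynomial on $\R\times\R^n$ with
$P(1,\mathbf 0)\ne0$. If $P(\cdot,\x)$ has only real roots for every $\x$, then
its largest root is a convex function of $\x$.
\end{theorem}

\subsection{Gradient inequalities}

We use the {\L}ojasiewicz inequality in the following form. It is obtained from
the usual local statement by covering the compact set
$\{\x\in\Sigma:f(\x)=\lambda_*\}$ with finitely many analytic charts.

\begin{theorem}[{\L}ojasiewicz \cite{Lo}]\label{thm:loj}
For every $\lambda_*\in\R$ there are $\nu\in(0,\frac14]$ and $L>0$ such that
$|f(\x)-\lambda_*|\le L\|\nabla_\Sigma f(\x)\|^{1+\nu}$ whenever $\x\in\Sigma$
and $|f(\x)-\lambda_*|$ is small enough. Here $\nabla_\Sigma$ is the gradient
on the sphere.
\end{theorem}

We also recall a standard consequence of Taylor's formula for functions on
$\R$:
\begin{equation}\label{eq:glaeser}
\text{if }h\ge0\text{ and }|h''|\le L,\text{ then }(h')^2\le2Lh.
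\end{equation}

\section{Shifted symmetric higher-order power method (SS-HOPM)}

We allow any real $\alpha$ in \eqref{eq:iter} and always seek to increase $f$.
The ``concave'' version of the method in \cite{KM} is \eqref{eq:iter} applied
to $-\A$ and $-\alpha$, so all of our results carry over to it.

\subsection{Properties of $f$ on great circles}

For $\x\in\Sigma$, put
\[
F(\x)=f(\x)+\alpha,\qquad r(\x)=\A\x^{m-1}-f(\x)\x\in\x^\perp .
\]
Thus $\x$ is an eigenvector if and only if $r(\x)=\mathbf 0$. Let $B(\x)$ be
the symmetric operator on $\x^\perp$ given by
\[
\y^TB(\x)\z=(m-1)\,\y^T(\A\x^{m-2})\z+(f(\x)+2\alpha)\,\y^T\z .
\]
With a frame $(\x,\vv)$ we associate the numbers
\[
a_j=\A\x^{m-j}\vv^j,\qquad q=\vv^TB(\x)\vv=(m-1)a_2+a_0+2\alpha,
\]
the great circle $\gamma(s)=\x\cos s+\vv\sin s$, and the function
$p(s)=f(\gamma(s))$. Differentiation gives
\begin{equation}\label{eq:p}
p'=ma_1,\qquad p''=m(q-2F),
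\end{equation}
where the right-hand sides are evaluated at the frame
$(\gamma(s),\gamma'(s))$. So the gradient of $f$ on $\Sigma$ is $mr$, and its
Hessian is $mC$, where $C=B-2FI$.

The numerator of $\phi(\x)$ is $F(\x)\x+r(\x)$. If $\x$ is not an eigenvector,
then $\phi(\x)$ is therefore defined, and with $\vv=r(\x)/\|r(\x)\|$ we have
\begin{equation}\label{eq:step}
\phi(\x)=\gamma(\theta),\qquad 0<\theta<\pi,\qquad a_1=\|r(\x)\|,\qquad
a_1\cot\theta=F(\x).
\end{equation}

\subsection{Ascent without convexity}

The gain in one step is given by an exact formula.

\begin{lemma}\label{lem:identity}
Suppose that $F>0$ on $\Sigma$, and define $K=q-(m-2)a_1^2/F$ on frames. For
the step \eqref{eq:step},
\begin{equation}\label{eq:identity}
F(\phi(\x))^{2/m}-F(\x)^{2/m}
=\int_0^\theta\sin\big(2(\theta-s)\big)\,F(\gamma(s))^{2/m-1}\,
K(\gamma(s),\gamma'(s))\,ds .
\end{equation}
If $K\ge ca_1^2$ on all frames, then $f(\phi(\x))-f(\x)\ge c\theta^4$,
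uniformly in $\x$.
\end{lemma}

\begin{proof}
Let $h(s)=F(\gamma(s))^{2/m}$. By \eqref{eq:p} and \eqref{eq:step},
\[
h''+4h=2F^{2/m-1}K,\qquad h'(0)=2h(0)\tan\theta .
\]
Since $h(0)\cos2\theta+\frac12h'(0)\sin2\theta=h(0)$, variation of constants
gives \eqref{eq:identity}.

Now $F$ is bounded above and away from zero, so $\theta$ is bounded by a
constant less than $\pi/2$. Along $\gamma$, the function $a_1$ is uniformly
Lipschitz and starts at $F(\x)\tan\theta\ge c\theta$. Hence both $a_1$ and
$\sin(2(\theta-s))$ are at least $c\theta$ on an interval
$0\le s\le c\theta$. The integrand is nonnegative on $[0,\theta]$, so the
integral is at least $c\theta^4$. The same then holds for the increase in $F$.
\end{proof}

The Laplacian of $\hat f^{2/m}$ in the plane of $\gamma$ is $h''+4h$. Thus the
method ascends as soon as $\hat f^{2/m}$ is subharmonic on every plane through
the origin. This leads to the following replacement for $\beta(\A)$.

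\begin{definition}
Let $\sigma(\A)$ be the least $\alpha$ such that
\begin{equation}\label{eq:matrix}
\begin{bmatrix}F&\sqrt{m-2}\,a_1\\ \sqrt{m-2}\,a_1&q\end{bmatrix}
\end{equation}
is positive semidefinite on all frames.
\end{definition}

The shift enters \eqref{eq:matrix} through the term
$\alpha\operatorname{diag}(1,2)$. By compactness, $\alpha>\sigma(\A)$ if and
only if $F>0$ and $K>0$ on all frames.

\begin{lemma}\label{lem:convex}
If $\hat f$ is convex on $\R^n$ and positive on $\Sigma$, and in particular if
it is strictly convex, then $\alpha>\sigma(\A)$.
\end{lemma}

\begin{proof}
The Hessian of $\hat f/m$ at $\x$, restricted to the frame $(\x,\vv)$, has
diagonal entries $(m-1)F$ and $q-F$ and off-diagonal entry $(m-1)a_1$. Hence
$F(q-F)\ge(m-1)a_1^2$, and $K\ge F>0$.
\end{proof}

\section{SS-HOPM with optimal shifts}

Define
\[
\alpha_*(\A)=c_m\,\frac{\lmax-\lmin}{2}-\frac{\lmax+\lmin}{2}.
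\]
Since $c_m>1$, we have $\alpha_*(\A)\le c_m\|\A\|$, with equality for odd $m$.
Theorem~\ref{thm:main} establishes convergence for $\alpha>\sigma(\A)$, for
$\alpha\ge\alpha_*(\A)$, and for $\alpha\ge d_m\|\A\|_F$.
Theorem~\ref{thm:sharp} shows that the constants are optimal, and
Theorem~\ref{thm:fp} describes the eigenpairs that are found.

\subsection{Convergence analysis}

We begin with three lemmas on the choice of the shift. Although $\hat f$ need
not be convex, a different function of $f$ always is. This observation is close
in spirit to H\"ormander's inequalities for bounded functions of exponential
type \cite{Ho}.

\begin{lemma}\label{lem:U}
If $\|\A\|\le1$, then
\[
U(\x)=\|\x\|\cos\Big(\frac1m\arccos\frac{f(\x)}{\|\x\|^m}\Big),\qquad
U(\mathbf 0)=0,
\]
is convex on $\R^n$.
\end{lemma}

\begin{proof}
Since $T$ has the parity of $m$, the function
$P(u,\x)=\|\x\|^mT(u/\|\x\|)-f(\x)$ is a homogeneous polynomial, and
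$P(u,\mathbf 0)=2^{m-1}u^m$. For $|b|\le1$, all roots of $T-b$ are real and the
largest is $\cos(\frac1m\arccos b)$. Apply Theorem~\ref{thm:garding}.
\end{proof}

\begin{lemma}\label{lem:spectral}
If $\alpha\ge\alpha_*(\A)$, then $F>0$, $q\ge0$, and $K\ge ca_1^2$ on all
frames. In particular, $\sigma(\A)\le\alpha_*(\A)$.
\end{lemma}

\begin{proof}
For even $m$, we may subtract $\frac12(\lmax+\lmin)\|\x\|^m$ from $f$ and add
$\frac12(\lmax+\lmin)$ to $\alpha$. This leaves $F$ unchanged and therefore, by
\eqref{eq:p}, also $a_1$, $q$, and $K$. After scaling, we may thus assume for
either parity that $\|\A\|=1$ and $\alpha\ge c_m$. We claim that
\begin{equation}\label{eq:key}
q\ge0\qquad\text{and}\qquad(1+a_0)\,q\ge(m-2)a_1^2 .
\end{equation}
By continuity, it suffices to prove \eqref{eq:key} when $\|\A\|<1$ and
$\alpha\ge c_m$.

In that case $u(s)=U(\gamma(s))$ is smooth, takes values in
$(\cos(\pi/m),1)$, and satisfies $p=T(u)$. Because $U$ is convex and positively
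homogeneous of degree one, $u''+u\ge0$. By \eqref{eq:banach}, the number
$\tau=a_1^2/(1-a_0^2)$ lies in $[0,1]$. From $T'(u)u'=ma_1$ and
\eqref{eq:cheb} we get $(u')^2=\tau(1-u^2)$, and then
\[
p''=T'(u)u''+T''(u)(u')^2\ge-(1-\tau)\,uT'(u)-\tau m^2a_0 .
\]
Substituting in \eqref{eq:p} and using Lemma~\ref{lem:cm}, we obtain
\[
q\ge2(1-\tau)\big(\alpha-\psi(u)\big)+\tau\big(2\alpha-(m-2)a_0\big)
\ge\tau(m-2)(1-a_0)=\frac{(m-2)a_1^2}{1+a_0}.
\]
This proves \eqref{eq:key}. Finally, $F\ge\alpha-1>0$, and \eqref{eq:key} gives
$FK\ge(\alpha-1)q\ge\frac12(\alpha-1)(m-2)a_1^2$.
\end{proof}

For $\alpha=d_m\|\A\|_F$, the function $F$ may take negative values, so we
compare the two ends of a step directly.

\begin{lemma}\label{lem:frob}
Let $\|\A\|_F=1$. There is a constant $c>0$, depending only on $m$, such that
for all frames and all $0<\theta\le\pi/2$,
\begin{equation}\label{eq:frob}
a_1\cot\theta-a_0-\frac{f(\gamma(\theta))-f(\x)}{2(1-\cos^m\theta)}
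\le d_m-c\theta^2 .
\end{equation}
If $\alpha\ge d_m$, then $q\ge0$ on all frames, and for $0<\theta<\pi$,
\begin{equation}\label{eq:frob2}
a_1\ge0\ \text{ and }\ a_1\cot\theta\ge F(\x)\quad\text{imply}\quad
f(\gamma(\theta))-f(\x)\ge c\sin^4\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\y=\gamma(\theta)$, and consider the symmetric tensors
\[
\mathcal L=\cot\theta\,\operatorname{Sym}(\x^{\otimes(m-1)}\otimes\vv)
-\x^{\otimes m},\qquad \mathcal D=\y^{\otimes m}-\x^{\otimes m},
\]
where $\operatorname{Sym}$ averages over permutations of the modes. We have
\[
\|\mathcal L\|_F^2=1+\frac{\cot^2\theta}{m},\qquad
\langle\mathcal L,\mathcal D\rangle=1,\qquad
\|\mathcal D\|_F^2=2(1-\cos^m\theta).
\]
The left side of \eqref{eq:frob} is
$\langle\A,\mathcal L-\mathcal D/\|\mathcal D\|_F^2\rangle$. By the
Cauchy--Schwarz inequality it is at most $N(\theta)$, where
\[
N(\theta)^2=1+\frac{\cot^2\theta}{m}-\frac1{2(1-\cos^m\theta)} .
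\]
Writing $\cos\theta=e^{-s}$ and $\chi(s)=s\coth s$, we find
\[
d_m^2-N(\theta)^2=\frac{\chi(ms/2)-\chi(s)}{2ms}.
\]
This is positive because $\chi$ is increasing. It is asymptotic to
$(m^2-4)\theta^2/(48m)$ as $\theta\to0$, and it tends to $d_m^2-\frac12>0$ as
$\theta\to\pi/2$. This proves \eqref{eq:frob}.

Now let $\alpha\ge d_m$. Orthogonal invariance of the Frobenius norm gives
$a_0^2+\binom m2a_2^2\le1$. Hence $|a_0+(m-1)a_2|\le2d_m$, and $q\ge0$.

For $\theta\le\pi/2$, the implication \eqref{eq:frob2} follows from
\eqref{eq:frob}, whatever the sign of $a_1$. For $\theta>\pi/2$ and even $m$,
replace $(\vv,\theta)$ by $(-\vv,\pi-\theta)$, which changes neither
$a_1\cot\theta$ nor $f(\y)$. For $\theta>\pi/2$ and odd $m$, the hypotheses
give $f(\x)\le-\alpha$, while
$f(\x)+f(\y)\ge-\|\x^{\otimes m}+\y^{\otimes m}\|_F\ge-\sqrt2$. Therefore
$f(\y)-f(\x)\ge2d_m-\sqrt2>0$.
\end{proof}

We can now prove our main result.

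\begin{theorem}\label{thm:main}
Let $\A$ be a symmetric tensor of order $m\ge3$, and suppose that at least one
of the following holds:
\begin{enumerate}
\item[\rm(i)] $\alpha>\sigma(\A)$;
\item[\rm(ii)] $\alpha\ge\alpha_*(\A)$, as is the case if $\alpha\ge c_m\|\A\|$;
\item[\rm(iii)] $\alpha\ge d_m\|\A\|_F$, and $\x_0$ is not an eigenvector.
\end{enumerate}
Then the iterates \eqref{eq:iter} are well defined and have the following
properties.
\begin{enumerate}
\item[\rm(a)] For every $k$, either $\lambda_{k+1}>\lambda_k$, or $\x_k$ is an
eigenvector and $\x_{k+1}=\x_k$.
\item[\rm(b)] The sequence $(\lambda_k,\x_k)$ converges to an eigenpair
$(\lambda_*,\x_*)$ of $\A$.
\item[\rm(c)] We have $\lambda_*-\lambda_k=O(1/k)$, and
$\|\x_k-\x_*\|=O(k^{-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Delta_k=\lambda_{k+1}-\lambda_k$, and let $\theta_k$ be the angle between
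$\x_k$ and $\x_{k+1}$.

\medskip\noindent\emph{Step 1: Ascent.}
We prove (a), together with the following facts:
\begin{equation}\label{eq:H}
q\ge0\text{ on all frames};\qquad
F(\x_k)\ge c\ \text{ and }\ \Delta_k\ge c\theta_k^4\ \text{ for all large }k.
\end{equation}
In cases (i) and (ii), we have $F>0$ and $q\ge K\ge ca_1^2$ on all frames, by
compactness and by Lemma~\ref{lem:spectral}, respectively. All eigenvectors are
then fixed points, and Lemma~\ref{lem:identity} gives (a) and \eqref{eq:H}.

In case (iii), scale so that $\|\A\|_F=1$. If $\x$ is an eigenvector with
$F(\x)\le0$, then \eqref{eq:frob2} applies to all $\vv$ and $\theta$, so
$f(\x)=\lmin$. Since $\x_0$ is not an eigenvector, $\lambda_0>\lmin$. Thus
every eigenvector in $\Omega=\{\x\in\Sigma:f(\x)\ge\lambda_0\}$ has $F>0$ and
is a fixed point. By \eqref{eq:step} and \eqref{eq:frob2}, the iterates are
defined, remain in $\Omega$, and satisfy (a) and
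$\Delta_k\ge c\sin^4\theta_k$. It follows that
$\|r(\x_k)\|\le(\|\A\|+\alpha)\sin\theta_k\to0$. Any accumulation point is
therefore an eigenvector in $\Omega$, so $F(\x_k)$ has a positive limit.
Eventually $\theta_k<\pi/2$, and \eqref{eq:H} follows.

In all cases $\lambda_k$ increases to a limit $\lambda_*$, while
$\theta_k\to0$ and $r(\x_k)\to\mathbf 0$. So (b) will follow from (c). We may
assume that no $\x_k$ is an eigenvector. From now on $k$ is large, and implied
constants do not depend on $k$.

\medskip\noindent\emph{Step 2: Expansion at the midpoint.}
Let $t=\theta_k/2$, and let $\w=\w_k$ be the midpoint of the arc from $\x_k$ to
$\x_{k+1}$. Choose the frame $(\w,\vv)$ whose great circle satisfies
$\gamma(-t)=\x_k$ and $\gamma(t)=\x_{k+1}$. In Steps 2 and 3, the symbols $F$,
$B$, and $q$ without arguments refer to this frame. Let $R_s$ be the rotation
through the angle $s$ in the plane of the frame, so that $R_s\w=\gamma(s)$, and
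put
\[
g(s)=R_{-s}\,r(\gamma(s))\in\w^\perp .
\]
By \eqref{eq:step}, $g(-t)=F(\x_k)\tan(2t)\,\vv$. Hence $g(s)=O(t)$ and
$F(\gamma(s))=F+O(t^2)$ for $|s|\le t$, and
\begin{equation}\label{eq:gminus}
g(-t)=2tF\vv+O(t^3).
\end{equation}

The components of $g$ are $\vv^Tg(s)=p'(s)/m$ and, for unit vectors
$\z\perp\w,\vv$, $\z^Tg(s)=\z^T\A\gamma(s)^{m-1}$. Differentiating them gives
$g'(0)=B\vv-2F\vv$ and
\begin{align*}
\vv^Tg''(0)&=\tfrac{d}{ds}\,q(\gamma(s),\gamma'(s))\big|_{s=0}-2m\,\vv^Tr(\w),\\
\z^Tg''(0)&=(m-1)(m-2)\,\z^T\A\w^{m-3}\vv^2-(m-1)\,\z^Tr(\w)\\
&=\tfrac{d}{ds}\,q(\w\cos s+\z\sin s,\vv)\big|_{s=0}-(2m-1)\,\z^Tr(\w).
\end{align*}
Because $q$ is nonnegative on \emph{all} frames, \eqref{eq:glaeser} shows that
both derivatives on the right are $O(\sqrt q)$. Thus $g''(0)=O(\sqrt q+t)$.
With $\varepsilon=t^2\sqrt q+t^3$, Taylor's formula becomes
\[
g(s)=r(\w)+s(B\vv-2F\vv)+O(\varepsilon)\qquad(|s|\le t).
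\]
Let $\y=\y_k=tB\vv/F$. Comparison with \eqref{eq:gminus} yields
\begin{equation}\label{eq:mid}
r(\w)=F\y+O(\varepsilon),\qquad g(t)=2F(\y-t\vv)+O(\varepsilon).
\end{equation}
Consequently,
\[
\Delta_k=m\int_{-t}^t\vv^Tg(s)\,ds=2mt^2q+O(t^3\sqrt q+t^4)\ge mt^2q-O(t^4).
\]
By \eqref{eq:H}, $t^4=O(\Delta_k)$. Moreover $\|B\vv\|^2\le\|B\|q$, since $B$
is positive semidefinite. We conclude that
\begin{equation}\label{eq:sizes}
t=O(\Delta_k^{1/4}),\qquad t\sqrt q=O(\Delta_k^{1/2}),\qquad
\|\y\|=O(t\sqrt q),\qquad \varepsilon=O(\Delta_k^{3/4}).
\end{equation}

\medskip\noindent\emph{Step 3: Motion of the midpoint.}
For $\xi\in\w^\perp$, let $H(\xi)$ be the midpoint of the arc from $\w$ to
$(\w+\xi)/\|\w+\xi\|$. This map is smooth, and
$H'(\xi)=\frac12I+O(\|\xi\|)$. The points $\x_k$ and $\x_{k+2}$ are the
normalizations of $R_t(\w+\xi_0)$ and $R_t(\w+\xi_1)$, where
\[
\xi_0=-\tan(2t)\,\vv,\qquad \xi_1=g(t)/F(\x_{k+1}).
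\]
Both vectors are $O(t)$, and $\xi_1-\xi_0=2\y+O(\varepsilon)$ by
\eqref{eq:mid}. Since $\x_{k+1}=R_t\w$, we obtain
\begin{equation}\label{eq:drift}
\w_{k+1}-\w_k=R_t\big(H(\xi_1)-H(\xi_0)\big)
=\y+O(t\|\y\|+\varepsilon)=\y_k+O(\Delta_k^{3/4}).
\end{equation}
The normal coordinate vector of $\w_{k+1}$ at $\w$ differs from
$\w_{k+1}-\w_k$ by $O(\Delta_k)$. We expand $f$ to second order in these
coordinates and use \eqref{eq:mid} and \eqref{eq:sizes}. With
$b_k=\y^TB\y\ge0$, the result is
\begin{equation}\label{eq:gain}
f(\w_{k+1})-f(\w_k)=mF\|\y\|^2+\frac m2\y^T(B-2FI)\y+O(\Delta_k^{5/4})
=\frac m2b_k+O(\Delta_k^{5/4}).
\end{equation}
The Cauchy--Schwarz inequality for the semidefinite form $B$ gives
\begin{equation}\label{eq:interp}
\|\y_k\|^2=\frac tF\,\y^TB\vv\le\frac tF\sqrt{b_kq}
=O\big((b_k\Delta_k)^{1/2}\big).
\end{equation}

\medskip\noindent\emph{Step 4: Summation.}
We have $f(\w_k)=\lambda_k+O(\theta_k^2)\to\lambda_*$ and
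$r(\w_k)=O(\Delta_k^{1/2})$. By Theorem~\ref{thm:loj},
\begin{equation}\label{eq:lojmid}
|f(\w_k)-\lambda_*|=O\big(\Delta_k^{(1+\nu)/2}\big).
\end{equation}
So $e_k=\lambda_*-\lambda_k>0$ is $O(\Delta_k^{1/2})$. Then
$1/e_{k+1}-1/e_k\ge\Delta_k/e_k^2\ge c$, which proves $e_k=O(1/k)$.

For every large integer $\ell$, there is therefore an index
$j\in[\ell/2,\ell]$ with $\Delta_j=O(\ell^{-2})$. Sum \eqref{eq:gain} over
$k\ge j$, and apply \eqref{eq:lojmid} at $j$. Since $\nu\le\frac14$, we get
\[
\sum_{k\ge\ell}b_k=O\big(|\lambda_*-f(\w_j)|+e_j^{5/4}\big)=O(\ell^{-1-\nu}).
\]
Now use \eqref{eq:drift}, \eqref{eq:interp}, and H\"older's inequality:
\[
\sum_{k=\ell}^{2\ell-1}\|\w_{k+1}-\w_k\|
=O\bigg(\ell^{1/2}\Big(\sum_{k\ge\ell}b_k\Big)^{1/4}e_\ell^{1/4}
+\ell^{1/4}e_\ell^{3/4}\bigg)=O(\ell^{-\nu/4}).
\]
Summing over dyadic blocks shows that $\w_k$ converges to a point $\x_*$, with
$\|\w_k-\x_*\|=O(k^{-\nu/4})$. Finally,
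$\|\x_k-\w_k\|=O(e_k^{1/4})=O(k^{-1/4})$. This proves (c) with $\delta=\nu/4$.
\end{proof}

Above the spectral threshold, there is also an explicit estimate that does not
depend on the dimension.

\begin{corollary}
If $\alpha\ge c_m\|\A\|$, then
$\lambda_{k+1}-\lambda_k\ge m(\alpha-c_m\|\A\|)\,\|\x_{k+1}-\x_k\|^2$ for all
$k$.
\end{corollary}

\begin{proof}
By scaling and continuity, it suffices to prove the bound with the factor
$m(\alpha-c_m)$ when $\|\A\|<1$ and $\alpha\ge c_m$. Consider the step
\eqref{eq:step}, and let $u$ and $u'$ be the value and the derivative of
$U\circ\gamma$ at $0$. By Lemma~\ref{lem:U},
$U(\phi(\x))\ge\nabla U(\x)^T\phi(\x)=u\cos\theta+u'\sin\theta$. By the
convexity of $T$,
\[
f(\phi(\x))-f(\x)\ge mF(\x)\sin\theta\tan\theta-uT'(u)(1-\cos\theta)
\ge m\big(\alpha-\psi(u)\big)\,\|\phi(\x)-\x\|^2,
\]
because $\sin\theta\tan\theta\ge2(1-\cos\theta)=\|\phi(\x)-\x\|^2$.
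\end{proof}

\begin{example}
Two tensors of dimension $3$ are used throughout \cite{KM}. The first, which
comes from \cite{KR}, has order $4$, $\lmax=0.8893$, $\lmin=-1.0954$, and
$\|\A\|_F=2.2525$. The second has order $3$, $\|\A\|=0.8730$, and
$\|\A\|_F=0.9820$. Table~\ref{tab:shifts} compares the thresholds. The main
experiments of \cite{KM} use shifts smaller than $\beta(\A)$, and convergence
is observed there. Each of (ii) and (iii) guarantees it.
\end{example}

\begin{table}[ht]
\centering
\caption{Thresholds for the two test tensors of \cite{KM}, to two decimals.}
\label{tab:shifts}
\smallskip
\begin{tabular}{|c|c|c|c|c|c|}\hline
$m$ & $(m-1)\sum|a_{i_1\cdots i_m}|$ & $\beta(\A)$ & Shift used in \cite{KM}
& $\alpha_*(\A)$ & $d_m\|\A\|_F$\\ \hline
4 & 55.66 & 3.29 & 2 & 1.34 & 1.78\\ \hline
3 & 9.36 & 1.75 & 1 & 0.94 & 0.75\\ \hline
\end{tabular}
\end{table}

\subsection{Optimality of the shifts}

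By a \emph{2-cycle} we mean a pair of points that are exchanged by $\phi$ and
are not eigenvectors. It is \emph{attracting} if the Jacobian of
$\phi\circ\phi$ at these points has spectral radius less than $1$. An
attracting 2-cycle captures an open set of starting points, and it persists
under small changes of $\A$ and $\alpha$.

\begin{theorem}\label{thm:sharp}
Let $m\ge3$.
\begin{enumerate}
\item[\rm(a)] If $n\ge3$ and $0<\alpha<c_m$, or if $n=2$ and $\alpha<c_m$ is
close enough to $c_m$, then SS-HOPM has an attracting 2-cycle for some $\A$
with $\|\A\|=1$.
\item[\rm(b)] If $n\ge3$ and $0<\alpha<d_m$, or if $n=2$ and $\alpha<d_m$ is
close enough to $d_m$, then SS-HOPM has a 2-cycle for some $\A$ with
$\|\A\|_F=1$. For $n=2$, this cycle is attracting.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $n=2$. For (a) and (b), respectively, take the forms
\begin{equation}\label{eq:extremal}
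f(\x)=\|\x\|^m\,T\Big(\frac{\kappa x_1}{\|\x\|}\Big)\qquad\text{and}\qquad
f(\x)=-\frac{x_1^m+(m-1)x_1^{m-2}x_2^2}{2d_m},
\end{equation}
with $\kappa$ as in Lemma~\ref{lem:cm}. The first has spectral norm $1$, and
the second has Frobenius norm $1$. In both cases $p(s)=f(\cos s,\sin s)$ is
even and $p''(0)<0$; the values of $p''(0)$ are $-\kappa T'(\kappa)$ and
$-(m-2)/(2d_m)$. The function
\[
\bar\alpha(t)=-\frac{p'(t)}{m}\cot2t-p(t)
\]
is even and analytic near $0$. For the first form, with $u=\kappa\cos t$,
\[
\bar\alpha(t)=\psi(u)-\frac{uT'(u)}{2m}\tan^2t .
\]
So $\bar\alpha(0)=c_m$ and $\bar\alpha(t)\le c_m-ct^2$ for small $t$. For the
second form, $\bar\alpha(0)=-p''(0)/(2m)-p(0)=d_m$, and \eqref{eq:frob},
applied to the arc from angle $t$ to angle $-t$, gives
$\bar\alpha(t)\le d_m-ct^2$. In both cases, then, $\bar\alpha''(0)<0$.

Since $p(0)+\bar\alpha(0)=-p''(0)/(2m)>0$, the map $\phi$ is given near
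$(s,\alpha)=(0,\bar\alpha(0))$ by
\[
\Phi(s,\alpha)=s+\arctan\frac{p'(s)}{m(p(s)+\alpha)} .
\]
This function is odd in $s$, and $\Phi(t,\bar\alpha(t))=-t$. Thus, for small
$t>0$, the angles $\pm t$ form a 2-cycle for the shift $\bar\alpha(t)$. These
shifts fill an interval just below $\bar\alpha(0)$. Differentiating the last
identity gives $\Phi_s=-1-\Phi_\alpha\,\bar\alpha'(t)$. Here $\Phi_\alpha>0$
and $\bar\alpha'(t)<0$, and both tend to $0$ with $t$. Hence $-1<\Phi_s<0$, and
the cycle is attracting.

Now let $n\ge3$ and $0<\alpha<c_m$. Fix a small $t>0$ with
$\bar\alpha(t)>\alpha$. Put $\z=(x_3,\dots,x_n)$, and use the shift
$\bar\alpha(t)$ for the form
\[
f(\x)=\|\x\|^m\,T\Big(\frac{\kappa x_1}{\|\x\|}\Big)+\eta\,x_1^{m-2}\|\z\|^2
+\mu\,x_3^m .
\]
The circle $\z=\mathbf 0$ is invariant, and the dynamics on it are as above.
When $\eta=\mu=0$, the map $\phi$ multiplies $x_2,\dots,x_n$ by a common
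factor, which equals $-1$ at the points of the cycle. For general $\eta$ and
$\mu$, the Jacobian at these points is therefore block triangular, with
diagonal blocks $\Phi_s$ and $(-1+b\eta)I$, where $b>0$ does not depend on
$\eta$ or $\mu$. Choose $\eta>0$ with $b\eta<1$ and
$1+\eta<\bar\alpha(t)/\alpha$. The cycle is then attracting for every $\mu$.
The norm $\|\A\|$ is at most $1+\eta$ for $\mu=0$ and tends to infinity with
$\mu$, so it equals $\bar\alpha(t)/\alpha$ for some $\mu$. Dividing the tensor
and the shift by this number proves (a).

For (b), add $\mu x_3^m$ to the second form in \eqref{eq:extremal} and rescale
in the same way.
\end{proof}

Two other features of Theorem~\ref{thm:main} cannot be improved.

\begin{example}
Take either binary form in \eqref{eq:extremal}, with the critical shift
$\alpha=\bar\alpha(0)$. Expanding $\Phi(s,\cdot)$ about $\bar\alpha(s)$ gives
$\Phi(s,\alpha)=-s+bs^3+O(s^5)$ for some $b>0$. Starting from a small nonzero
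angle, the angles $s_k$ alternate in sign and satisfy $s_k^2\sim1/(2bk)$. Thus
$\lambda_*-\lambda_k$ is of exact order $1/k$, and
$\sum_k\|\x_{k+1}-\x_k\|=\infty$.
\end{example}

\begin{example}
Let $n=2$, $f(\x)=\operatorname{Re}\,(x_1+ix_2)^4$, and $\alpha=1$. At the
angle $s$ we have $F=1+\cos4s$, $q=2(1-\cos4s)$, and $a_1^2=\sin^24s$. Hence
$\sigma(\A)=1$. In complex notation, the numerator of $\phi(e^{is})$ is
$2\cos(2s)\,e^{-is}$, so every point that is not an eigenvector lies on a
2-cycle. The inequality in (i) must therefore be strict.
\end{example}

For even order, we also obtain a sharp condition for the unshifted method that
does not involve convexity.

\begin{corollary}
Let $m$ be even and $\lmin>0$. If $\lmax/\lmin\le(c_m+1)/(c_m-1)$, then S-HOPM
converges to an eigenpair from every starting point. This bound, which is $9$
for $m=4$ and $m/(m-4)$ for $m\ge6$, cannot be increased.
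\end{corollary}

\begin{proof}
The hypothesis says that $\alpha_*(\A)\le0$. For sharpness, let $f$ be the
first form in \eqref{eq:extremal}, whose range on $\Sigma$ is $[-1,1]$, and let
$\alpha$ be slightly less than $c_m$. Then S-HOPM has a 2-cycle for the form
$f(\x)+\alpha\|\x\|^m$, and for this form
$\lmax/\lmin=(\alpha+1)/(\alpha-1)$.
\end{proof}

\subsection{Fixed point analysis}

Following \cite{KM}, we call an eigenpair \emph{negative stable} if $C(\x)$ is
negative definite. We call a fixed point \emph{linearly attracting} if the
Jacobian of $\phi$ there has spectral radius less than $1$. The descriptions of
the limits in \cite[Theorem 4.8]{KM} and \cite{KP} remain valid for smaller
shifts. For the second part below we follow the stable-set strategy of
\cite{Lee,KP}, in a form that does not require $\phi$ to be a local
diffeomorphism.

\begin{theorem}\label{thm:fp}
If $\alpha>\sigma(\A)$, then an eigenvector is a linearly attracting fixed
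point if and only if it is negative stable. If $\alpha>\sigma(\A)$ or
$\alpha\ge\alpha_*(\A)$, then $C(\x_*)$ is negative semidefinite for almost
every $\x_0\in\Sigma$.
\end{theorem}

\begin{proof}
At an eigenvector $\x$, the Jacobian of $\phi$ on $\x^\perp$ is the symmetric
operator
\[
J=I+C/F=-I+B/F .
\]
For $\alpha>\sigma(\A)$, the operator $B$ is positive definite, so all
eigenvalues of $J$ exceed $-1$. This proves the first claim.

Under either hypothesis of the second claim, all eigenvalues of $J$ are at
least $-1$. Call the eigenvector $\x$ bad if $C(\x)$ has a positive eigenvalue.
Then $\x^\perp=E_+\oplus E_0$, where $E_+\ne\{\mathbf 0\}$ and the eigenvalues
of $J$ are at least $1+3\epsilon$ on $E_+$, for some $\epsilon>0$, and lie in
$[-1,1]$ on $E_0$. Use normal coordinates at $\x$, with the norm
$\max(\|\xi_+\|,\|\xi_0\|)$, and choose a closed ball on which $\phi-J$ is
$\epsilon$-Lipschitz. If the difference $\xi$ of two points of the ball has
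$\|\xi_+\|\ge\|\xi_0\|$, then the same holds for the difference of their
images, and $\|\xi_+\|$ grows by a factor of at least $1+2\epsilon$. Hence the
closed set of points whose orbits stay in the ball meets each translate of
$E_+$ at most once. By Fubini's theorem, it has measure zero.

The interiors of countably many such balls cover the bad eigenvectors, and an
orbit with a bad limit eventually stays in one of them. It remains to show that
preimages of null sets under $\phi$ are null. Since $\x^T\phi(\x)>0$, the map
$\phi:\Sigma\to\Sigma$ is homotopic to the identity and hence onto. By Sard's
theorem it has a regular point. It is analytic, so its critical set is null,
and off that set it is a local diffeomorphism.
\end{proof}

\section{Conclusions}

We have determined the smallest multiples of the spectral norm and of the
Frobenius norm that are safe shifts for SS-HOPM, and we have proved convergence
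of the whole sequence of iterates down to and including these values. The proof
replaces convexity of the shifted function by subharmonicity on planes, or, for
the Frobenius norm, by a two-point inequality. In practice, the shift
$\frac{\sqrt3}{2}\|\A\|_F$ is sufficient in every order and dimension.

The constants $c_m$ and $d_m$ are optimal over all tensors. For a particular
tensor, the method may converge with a shift below all three thresholds of
Theorem~\ref{thm:main}, and we do not characterize all such shifts. We also do
not know whether $d_m$ can be lowered for $n\ge3$ if convergence is required
only from almost every starting point. The complex version of SS-HOPM proposed
in \cite{KM} is not covered by our analysis.

\end{document}
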